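\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cntrct}{\mathbin{\lrcorner}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\reg}{\mathrm{reg}}

\title{Kaledin's theorems on symplectic singularities\\
via zeros of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

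A symplectic form on the smooth part of a normal variety assigns to
every function $f$ a Hamiltonian vector field $H_f$, and this field
is defined at the singular points as well. At a smooth point, $H_f$
vanishes exactly when $f$ is critical. This paper rests on the
observation that one half of this equivalence survives at singular
points, provided that the form extends to a resolution.

Varieties with this extension property are the symplectic varieties
of A.~Beauville \cite{B}. D.~Kaledin \cite[Theorem 2.5]{K} proved
that they are \emph{holonomic} and \emph{locally exact}, and that
their Poisson subvarieties have symplectic normalizations. From this
he deduced that a symplectic variety has finitely many symplectic
leaves, that it is formally the product of a leaf and a transversal
slice, and that each slice carries a $\gm$-action which rescales the
form \cite[Theorems 2.3 and 2.4]{K}. We give a simpler proof of all
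three theorems.

The hard step in Kaledin's argument is \cite[Lemma 2.9]{K}: over a
subvariety of $X$, the form on the resolution generically comes from
that subvariety. It is proved with mixed Hodge structures and
simplicial resolutions in families. It is then applied to a
canonical resolution, to which all vector fields lift. The survey
\cite{K3} and the analytic version of B.~Bakker and C.~Lehn
\cite[Section 3]{BL} follow the same route. Two later theorems can
replace parts of it, but both lie deeper than what they replace. One
is the pull-back theorem for reflexive forms \cite{Ke,KS}, which
contains Kaledin's lemma. The other is the theorem of C.~Xu and
Z.~Zhuang \cite{XZ}, proved by K-stability after the work of
Y.~Namikawa and Y.~Odaka \cite{NO}, that symplectic singularities
are formally conical.

\bigskip

Our observation is that \emph{if $H_f$ vanishes at $x$, then on any
resolution $f$ has a critical point over $x$}. To find this point,
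we follow zeros of $H_f$ through a chain of blow-ups and take the
center of the resulting valuation. Holonomicity is then a
consequence of generic smoothness. So the finiteness of the set of
leaves requires no cohomology at all, and no special choice of
resolution. Once holonomicity is known, the Hamiltonian fields
themselves compute the form in the directions along a leaf, and
Kaledin's lemma is not needed for the remaining claims either. As
far as we know, this argument is new.

For those remaining claims we do use, as Kaledin does, that
symplectic singularities are rational. It enters through Stokes'
theorem and the Poincar\'e lemma; mixed Hodge theory, simplicial
resolutions and canonical resolutions appear nowhere in the paper.
Here, and in the passage to slices and group actions, we shorten
known arguments, whose sources are named as we go. We do not treat
the separate results of \cite{K} on crepant resolutions. Nor do we
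prove that the weights of the action can be made positive, which was
left open in \cite{K} and settled in \cite{XZ}.

\bigskip

Section~\ref{gen} fixes the terminology and constructs the
valuation. Section~\ref{sym} states the three theorems and proves
the central one. The other two are deduced from it in
Sections~\ref{str} and~\ref{grp}.

\section{Generalities on Poisson schemes and vector fields.}\label{gen}

As in \cite[Section 2]{K}, the base field $k$ is any subfield of
$\C$. Schemes are of finite type over $k$, varieties are integral,
and derivations and brackets are $k$-linear. For a closed point
$x\in X$, we identify the residue field $k(x)$ with the unique
coefficient field of $\wh{\calo}_{X,x}$ that contains $k$.

A \emph{vector field} on $X$ is a derivation of $\calo_X$. It is
\emph{tangent} to a closed subscheme if it preserves the ideal of
that subscheme. A \emph{Poisson bracket} is a Lie bracket on
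$\calo_X$ for which every $H_f=\{f,-\}$ is a vector field. We write
$\Theta$ for the corresponding skew form on $\Omega^1_X$, so that
$\Theta(df,dg)=\{f,g\}$. A closed subscheme is \emph{Poisson} if all
the $H_f$ are tangent to it; it then has a bracket of its own.

\begin{defn}[\cite{K}]
A Poisson variety $X$ is \emph{holonomic} if the bracket of every
integral Poisson subscheme $Y\subset X$ is non-degenerate at the
generic point of $Y$. It is \emph{locally exact} if for every closed
point $x$ there is a derivation $\xi$ of $\wh{\calo}_{X,x}$ with
\begin{equation}\label{dilat}
\xi\{a,b\}=\{\xi a,b\}+\{a,\xi b\}+\{a,b\}
\qquad\text{for all }a,b.
\end{equation}
\end{defn}

We use the following standard facts, valid in characteristic $0$.

\begin{itemize}
\item[(A)] A vector field tangent to a closed subscheme is tangent
to each of its reduced irreducible components. On a reduced scheme,
every vector field is tangent to the singular locus \cite{S2}.
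\item[(B)] Vector fields and Poisson brackets on a variety extend to
its normalization (\cite{S1} and \cite{K2}, respectively).
\item[(C)] Let $\xi$ be a vector field on a variety $X$, tangent to
a closed subscheme $Y\subsetneq X$. Then $\xi$ lifts to the
normalized blow-up of $Y$, and the lift is tangent to every
component of the exceptional divisor.
\end{itemize}

The last fact follows from the first two. Indeed, $\xi$ acts on the
Rees algebra of the ideal of $Y$, so it lifts to the blow-up and
preserves the ideal of the preimage of $Y$.

\begin{lemma}\label{val}
Let $\xi$ be a vector field on a complex variety $X$ which vanishes
at a closed point $x$. Then the field $\C(X)$ has a valuation ring
$V$, with residue field $\C$ and dominating $\calo_{X,x}$, such that
$\xi(V)\subset\m_V$.
\end{lemma}

\begin{proof}
We use induction on $\dim X$, taking $V=\C$ if $X$ is a point. Let
$X'$ be the normalized blow-up of $x$, and let $E$ be a component of
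its exceptional divisor. By (C), $\xi$ induces a vector field on
$E$.

This field has a zero. To see this, consider the finite map
$\nu:E\to\PP(T_xX)$. It is compatible with $\xi$ and with the vector
field on $\PP(T_xX)$ given by the linear action of $\xi$ on
$\m_x/\m_x^2$. Put this action in triangular form, so as to obtain a
complete flag $\PP^0\subset\PP^1\subset\cdots$ of invariant linear
subspaces. Take the least $i$ for which $\nu^{-1}(\PP^i)$ is
non-empty. This scheme is projective, and it is finite over the
affine space $\PP^i\setminus\PP^{i-1}$, so it is finite. Since $\xi$
is tangent to it, (A) shows that $\xi$ vanishes at each of its
points.

By induction, $\C(E)$ has a valuation ring $W\supset\C$ with residue
field $\C$ and $\xi(W)\subset\m_W$. Let $V$ be the preimage of $W$
under the residue map $\calo_{X',E}\to\C(E)$. As $\calo_{X',E}$ is a
discrete valuation ring, $V$ is a valuation ring of $\C(X)$, and
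$\m_V$ is the preimage of $\m_W$. The residue map kills $\m_x$, so
$V$ dominates $\calo_{X,x}=\C+\m_x$. The residue map also commutes
with $\xi$, so $\xi(V)\subset\m_V$.
\end{proof}

\begin{remark}
The ingredients here are classical. The existence of a zero on $E$
is a simple case of Borel's fixed point theorem, and $V$ is the
usual valuation attached to a flag of divisors. Valuation rings
stable under a derivation were studied by A.~Seidenberg \cite{S3}.
\end{remark}

\section{Symplectic varieties.}\label{sym}

\subsection{Statements.}

\begin{defn}[\cite{B}]
A \emph{symplectic variety} is a normal variety $X$ with a closed
non-degenerate $2$-form $\Omega$ on its smooth locus $X_\reg$ whose
pull-back to some resolution $\pi:\wt{X}\to X$ has no poles.
\end{defn}

The pull-back then has no poles on any resolution, and we denote it
by $\Omega$ too. All our resolutions will be projective morphisms.
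The rule
\begin{equation}\label{ham}
H_f\cntrct\Omega=df
\end{equation}
defines a Poisson bracket on $X_\reg$, and by normality on $X$. The
only general fact about symplectic varieties that we quote is the
following one.

\begin{prop}[{\cite[Proposition 1.3]{B}}]\label{rat}
A complex symplectic variety has rational singularities: for every
resolution $\pi$ and every $i>0$ we have
$R^i\pi_*\calo_{\wt{X}}=0$.
\end{prop}

Here are Kaledin's theorems, numbered as in \cite{K}.

\begin{theorem}\label{th.1}
A symplectic variety $X$ has a finite stratification whose open
strata $X_i^o$ are smooth, irreducible and symplectic, and whose
closed strata $X_i=\overline{X_i^o}$ are precisely the integral
Poisson subschemes of $X$. At every closed point $x\in X_i^o$ there
is an isomorphism of formal schemes
\begin{equation}\label{prod}
\wh{X}_x\cong\Y_x\times\wh{(X_i^o)}_x
\end{equation}
which respects the brackets and the symplectic forms. The slice
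$\Y_x$ is the completion of a symplectic variety at a point where
its bracket vanishes.
\end{theorem}

The product in \eqref{prod} is the completed product over $k(x)$.
In \cite{K} the slice is only asserted to be symplectic as a formal
scheme, with Poisson maximal ideal. This follows from our statement,
since completion preserves normality and takes a resolution to a
resolution.

\begin{theorem}\label{th.2}
Each slice $\Y_x$ carries an action of $\gm$ under which its
symplectic form satisfies
$t\cdot\Omega_{\Y_x}=t^l\Omega_{\Y_x}$ for some integer $l\neq0$.
\end{theorem}

\begin{theorem}\label{main}
A symplectic variety is holonomic and locally exact, and the
normalization of each of its integral Poisson subschemes is again a
symplectic variety.
\end{theorem}

By (A), the last claim applies to every component of an arbitrary
Poisson subscheme.

\subsection{The form on a resolution.}

In this subsection $X$ is an affine symplectic variety over $\C$,
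and $\pi:\wt{X}\to X$ is a resolution. The first lemma is the main
point of the paper. Note that $H_f$ is allowed to have poles on
$\wt{X}$.

\begin{lemma}\label{crit}
Let $f$ be a regular function on $X$. If $H_f$ vanishes at a closed
point $x$, then $f\circ\pi$ has a critical point in $\pi^{-1}(x)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{val} to $H_f$. Since $\pi$ is proper, the valuation
ring $V$ dominates the local ring of a closed point
$z\in\pi^{-1}(x)$. Let $z_1,\dots,z_n$ be local parameters at $z$,
and let $\partial_1,\dots,\partial_n$ be the dual vector fields. In
the function field, \eqref{ham} reads
\[
\partial_jf=\sum_iH_f(z_i)\,\Omega(\partial_i,\partial_j).
\]
We have $H_f(z_i)\in\m_V$ by the choice of $V$, and
$\Omega(\partial_i,\partial_j)\in V$ because $\Omega$ is regular at
$z$. Hence $\partial_jf\in\m_V\cap\calo_{\wt{X},z}=\m_z$ for all
$j$.
\end{proof}

The next two lemmas are not needed for holonomicity. In both we use
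the analytic topology, where Proposition~\ref{rat} remains true by
relative GAGA.

\begin{lemma}\label{iso}
If $g:T\to\wt{X}$ is a morphism from a smooth projective variety,
then $g^*\Omega=0$.
\end{lemma}

\begin{proof}
We may assume that $d=\dim T\geq2$. Since $X$ is Stein,
Proposition~\ref{rat} gives $H^2(\wt{X},\calo)=0$. So the
$\bar\partial$-closed $(0,2)$-form $\overline{\Omega}$ equals
$\bar\partial\beta$ for a smooth $(0,1)$-form $\beta$. Put
$\tau=g^*\Omega$, and let $\kappa$ be a K\"ahler form on $T$.
Comparing types and using Stokes' theorem, we get
\[
\int_T\tau\wedge\bar\tau\wedge\kappa^{d-2}
=\int_Td\left(\tau\wedge g^*\beta\wedge\kappa^{d-2}\right)=0.
\]
The first integrand is a positive constant times $|\tau|^2\kappa^d$,
so $\tau=0$.
\end{proof}

\begin{lemma}\label{ex}
Suppose that the reduced fiber $F$ of $\pi$ over a closed point $x$
is a divisor with simple normal crossings. Then $\Omega=d\alpha$ for
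a holomorphic $1$-form $\alpha$ on a neighborhood of $F$.
\end{lemma}

\begin{proof}
Cover $F$ by coordinate polydiscs $P_i$ in which $F$ is a union of
coordinate hyperplanes. By Lemma~\ref{iso}, $\Omega$ restricts to
zero on each of these hyperplanes. Hence so does its radial
primitive on $P_i$,
\[
(\alpha_i)_z(v)=\int_0^1t\,\Omega_{tz}(z,v)\,dt.
\]
It follows that at every point of $F\cap P_i\cap P_j$, the closed
form $\alpha_i-\alpha_j$ has a unique germ of a primitive $g_{ij}$
which vanishes on $F$. By uniqueness, these germs form a \v{C}ech
cocycle with values in $\iota^{-1}\calo_{\wt{X}}$, where
$\iota:F\to\wt{X}$ is the inclusion. Since $\pi$ is proper,
\[
H^1(F,\iota^{-1}\calo_{\wt{X}})=(R^1\pi_*\calo_{\wt{X}})_x=0.
\]
So $g_{ij}=g_i-g_j$, and the forms $\alpha_i-dg_i$ glue to a
primitive of $\Omega$ near $F$.
\end{proof}

\begin{remark}
The last two lemmas are known, and we include proofs to show how
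little they require. The use of $\overline{\Omega}$ is due to
J.~Wierzba \cite{W}; see also \cite[Lemma 1.2]{N1} and
\cite[Lemma 2.7]{K}. The passage to exactness through a normal
crossing fiber is that of F.~Campana and H.~Flenner
\cite[Section 2]{CF} and of Namikawa \cite{N2}, written out with
explicit primitives.
\end{remark}

\subsection{Proofs.}

\begin{proof}[Proof of Theorem~\ref{main}]
The assertions are local, so we take $X$ affine and of positive
dimension. In the first three steps $k=\C$. Let $Y\subset X$ be an
integral Poisson subscheme.

\medskip\noindent
\emph{Step 1: the bracket on $Y$ is generically non-degenerate.}
Take any resolution $\pi:\wt{X}\to X$, and partition $\pi^{-1}(Y)$
into finitely many smooth locally closed subvarieties. By generic
smoothness, all of them are smooth over some dense open subset
$U\subset Y_\reg$. Therefore
\begin{equation}\label{sard}
d\pi(T_z\wt{X})\supset T_yY
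\qquad\text{for all }y\in U\text{ and all }z\in\pi^{-1}(y).
\end{equation}
Let $y\in U$, and consider a covector $df|_{T_yY}$ in the kernel of
$\Theta$, where $f\in\calo(X)$. Then $\{f,g\}(y)=0$ for all $g$,
that is, $H_f$ vanishes at $y$. By Lemma~\ref{crit}, $df$
annihilates $d\pi(T_z\wt{X})$ for some $z\in\pi^{-1}(y)$. By
\eqref{sard}, the covector is zero. This proves that $X$ is
holonomic.

\medskip\noindent
\emph{Step 2: the normalization of $Y$ is symplectic.}
We may assume that $Y\neq X$. By Step 1, the fields $H_f$ span the
tangent space of $Y$ at a general point, and there is a rational
$2$-form $\Omega_Y$ on $Y$ with $H_f\cntrct\Omega_Y=df$. It is
closed by the Jacobi identity. We show that it has no poles on a
resolution $\wt{Y}\to Y$.

Let $X'$ be the normalized blow-up of $Y$, and let $E$ be a
component of the exceptional divisor which dominates $Y$. Let
$\wt{X}$ be a resolution of $X'$; it coincides with $X'$ at the
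generic point of $E$. Choose a resolution $Z$ of $E$ on which the
natural rational maps $\eta:Z\to\wt{X}$ and $\sigma:Z\to\wt{Y}$ are
morphisms. Then $\sigma$ is projective and surjective. We claim that
\begin{equation}\label{pull}
\eta^*\Omega=\sigma^*\Omega_Y.
\end{equation}
By (C), every $H_f$ is tangent to $E$. The tangent space of $Z$ at a
general point is therefore spanned by the $H_f$ together with the
tangent space to the fiber of $\sigma$. Contracting either side of
\eqref{pull} with $H_f$ gives $df$. The right side vanishes on the
fiber, and so does the left side, by Lemma~\ref{iso}, because a
general fiber is smooth and projective. This proves \eqref{pull}.
In particular, $\sigma^*\Omega_Y$ has no poles.

Let $D\subset\wt{Y}$ be a prime divisor, and choose a component of
$\sigma^{-1}(D)$ which dominates $D$. Near a general point of this
component, $\sigma$ is given in suitable analytic coordinates by
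$w_1=z_1^e$ and $w_i=z_i$ for $2\leq i\leq\dim Y$, where
$D=\{w_1=0\}$. A coefficient of $\Omega_Y$ with a pole along $D$
would pull back to a function with a pole of order at least $e$,
which the factor $dw_1=ez_1^{e-1}dz_1$ cannot cancel. So $\Omega_Y$
is regular on $\wt{Y}$.

On the smooth locus of the normalization of $Y$, the form $\Omega_Y$
is now regular, and so is the bracket, by (B). They are inverse to
each other generically, hence everywhere on this locus. Thus
$\Omega_Y$ is non-degenerate there.

\medskip\noindent
\emph{Step 3: $X$ is locally exact.}
Given a closed point $x$, choose $\pi$ as in Lemma~\ref{ex}. Since
$\pi$ is proper, $\alpha$ is defined over an analytic neighborhood
of $x$. Outside a subset of codimension at least $2$, this
neighborhood is smooth and $\pi$ is an isomorphism. There the
equation $\xi\cntrct\Omega=-\alpha$ defines a holomorphic vector
field with $L_\xi\Omega=-\Omega$. Applying $L_\xi$ to \eqref{ham}
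gives $[\xi,H_a]=H_{\xi a}+H_a$, which is \eqref{dilat}. By
normality, $\xi$ extends to a derivation of the analytic local ring
at $x$, and then by continuity to $\wh{\calo}_{X,x}$.

\medskip\noindent
\emph{Step 4: arbitrary $k\subset\C$.}
The scheme $X_\C$ is a disjoint union of symplectic varieties, and
$Y_\C$ is reduced with Poisson components. Non-degeneracy and the
absence of poles can be checked after extension of scalars, so the
conclusions of Steps 1 and 2 hold over $k$.

For exactness, put $A=\wh{\calo}_{X,x}$ and $K=k(x)$, and embed $K$
in $\C$ over $k$. Then $A_\C=\varprojlim\,(A/\m^j)\otimes_K\C$ is a
completed local ring of $X_\C$, so it has a derivation $\xi$
satisfying \eqref{dilat}. A $K$-linear retraction $\C\to K$ induces
an $A$-linear retraction $\rho:A_\C\to A$ which commutes with $H_a$
for every $a\in A$. Hence $\rho\circ\xi|_A$ is a derivation of $A$
satisfying \eqref{dilat}.
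\end{proof}

\section{Strata and transversal slices.}\label{str}

The stratification depends on holonomicity alone. This short
deduction is Kaledin's \cite[Lemma 1.4 and Proposition 3.1]{K}, and
we repeat it for completeness.

\begin{prop}\label{holo}
A holonomic Poisson variety $X$ has a stratification with the
properties listed in the first sentence of Theorem~\ref{th.1}.
\end{prop}

\begin{proof}
Put $X^{(0)}=X$, and let $X^{(j+1)}$ be the reduced singular locus
of $X^{(j)}$. Take for open strata the connected components of the
sets $X^{(j)}\setminus X^{(j+1)}$. Their closures are Poisson by
(A), so they are even-dimensional and generically non-degenerate.

On an open stratum of dimension $2d$, the bracket degenerates along
the zero divisor of $\Theta^d$. Hamiltonian fields preserve
$\Theta$, so they are tangent to this divisor. The closure of any of
its components would be a Poisson subvariety of odd dimension, which
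holonomicity excludes. So the open strata are symplectic.

In particular, the $H_f$ span every tangent space of an open
stratum, and a Poisson subscheme which meets the stratum contains
it. Thus every Poisson subscheme is, as a set, a union of open
strata, and an integral one is a closed stratum.
\end{proof}

For the product decomposition we follow A.~Weinstein \cite{We}, as
do \cite{K} and \cite[Appendix A]{KaS}, and split off two variables
at a time. Each variable is supplied by Taylor's formula, in the
form of a lemma of O.~Zariski \cite{Z}.

\begin{lemma}\label{zar}
Let $\delta$ be a derivation of a complete Noetherian local
$k$-algebra $A$, and let $a\in\m_A$ be such that $\delta a$ is
invertible. Then $A=(\ker\delta)[[t]]$ for some $t$ with
$\delta t=1$ and $tA=aA$. If $\delta a=1$, one can take $t=a$.
\end{lemma}

\begin{proof}
Consider the ring homomorphism
\[
A\to(A/aA)[[t]],\qquad
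b\mapsto\sum_{j\geq0}(\delta^jb\bmod a)\,\frac{t^j}{j!}.
\]
It takes $\delta$ to $\partial/\partial t$. It takes $a$ to a unit
multiple of $t$, and to $t$ itself if $\delta a=1$. In the sequence
\[
A/aA\xrightarrow{\ a^j\ }a^jA/a^{j+1}A\longrightarrow(A/aA)\,t^j
\]
the first map is surjective and the composite is bijective, so the
second map is bijective. Since $A$ is $a$-adically complete, our
homomorphism is an isomorphism.
\end{proof}

For a Poisson algebra $B$, we give $B[[p,q]]$ the bracket which
extends that of $B$ by $\{p,q\}=1$ and $\{p,B\}=\{q,B\}=0$.

\begin{prop}\label{split}
Let $X$ be a symplectic variety, and let $x$ be a closed point where
$\Theta\neq0$. Then there is a locally closed subvariety $S\ni x$,
symplectic with respect to $\Omega|_S$, and an isomorphism of
Poisson algebras $\wh{\calo}_{X,x}\cong\wh{\calo}_{S,x}[[p,q]]$.
\end{prop}

\begin{proof}
Choose $p,r\in\m_x$ such that $u=\{p,r\}$ does not vanish at $x$.
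Shrink $X$ so that $p$ and $r$ are regular and $u$ is invertible,
and let $S$ be the subscheme $p=r=0$.

Let $s$ be any closed point of $S$, and put $A=\wh{\calo}_{X,s}$.
Lemma~\ref{zar}, applied to $H_p$ and $r$, gives $A=A'[[q]]$ with
$A'=\ker H_p$, $\{p,q\}=1$ and $qA=rA$. The derivation $-H_q$
commutes with $H_p$, so it acts on $A'\cong A/rA$, and it sends
$p\in A'$ to $1$. Applying the lemma again, we get
\[
A=B[[p,q]],\qquad B=\ker H_p\cap\ker H_q.
\]
Here $B$ is a Poisson subalgebra by the Jacobi identity, and it maps
isomorphically onto the ring $A/(p,r)=\wh{\calo}_{S,s}$.

Since $A$ is normal, so is $B$; and $B$ is regular exactly when $A$
is. Hence $S$ is normal and $S_\reg=S\cap X_\reg$. Replace $S$ by
its connected component through $x$. At a smooth point, the tangent
space of $S$ is the $\Omega$-orthogonal complement of the symplectic
plane spanned by $H_p$ and $H_r$. So $\Omega|_S$ is non-degenerate.
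Take a resolution $\wt{X}\to X$ which is an isomorphism over
$X_\reg$, and resolve the strict transform of $S$. This gives a
resolution of $S$ which maps to $\wt{X}$, and $\Omega|_S$ has no
poles on it. Thus $S$ is a symplectic variety.

It remains to compare the brackets of $B$ and of $S$. For a function
$a$ on $X$, the field $H_a+u^{-1}(\{a,p\}H_r-\{a,r\}H_p)$ is tangent
to $S$, and its contraction with $\Omega|_S$ is $da|_S$. This gives
Dirac's formula
\[
\{a,b\}_S=\{a,b\}+u^{-1}\bigl(\{a,p\}\{r,b\}-\{a,r\}\{p,b\}\bigr)
\bmod(p,r).
\]
By continuity it holds for all $a,b\in A$. For $a,b\in B$ the
correction term is zero, so $B\to\wh{\calo}_{S,s}$ is a Poisson
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.1}]
Theorem~\ref{main} and Proposition~\ref{holo} give the
stratification. At a closed point $x\in X_i^o$, the rank of $\Theta$
is $2d=\dim X_i^o$. Applying Proposition~\ref{split} $d$ times, we
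obtain
\[
A=\wh{\calo}_{X,x}\cong B[[p_1,q_1,\dots,p_d,q_d]],
\qquad B=\wh{\calo}_{S,x},
\]
where $S$ is a symplectic variety whose bracket vanishes at $x$. Put
$\Y_x=\wh{S}_x$.

The ideal $J\subset A$ of the stratum is Poisson, so it is stable
under all $\partial/\partial p_j$ and $\partial/\partial q_j$. If a
series in $J$ had a coefficient outside $\m_B$, then one of its
iterated derivatives would be invertible. Hence $J\subset\m_BA$, and
we get a surjective Poisson map
\[
A/J\to A/\m_BA=k(x)[[p_1,q_1,\dots,p_d,q_d]].
\]
Both sides are regular local rings of dimension $2d$, so this map is
an isomorphism. We have obtained the decomposition \eqref{prod},
compatible with the brackets. It is then compatible with the
symplectic forms, which are inverse to the brackets.
\end{proof}

\section{Torus actions.}\label{grp}

As in \cite[Section 4]{K}, the action comes from the eigenspaces of
a derivation satisfying \eqref{dilat}. We write the weights down
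directly, which makes the algebraic groups used there unnecessary.

\begin{proof}[Proof of Theorem~\ref{th.2}]
Write $\Y_x=\wh{S}_x$ as above. Let $B=\wh{\calo}_{S,x}$, with
maximal ideal $\m$ and coefficient field $K=k(x)$. By
Theorem~\ref{main}, applied to $S$, there is a derivation $\xi$ of
$B$ satisfying \eqref{dilat}. It is $K$-linear because $K$ is
algebraic over $k$.

The locus in $S$ where the bracket vanishes is a Poisson subscheme
containing $x$, and by holonomicity its components are points. So
the ideal of $B$ generated by all brackets has radical $\m$. By
\eqref{dilat}, $\xi$ preserves this ideal, and in characteristic $0$
it then preserves the radical. Consequently every $B/\m^j$ is a
finite-dimensional Poisson algebra on which $\xi$ acts.

Decompose $R=(B/\m^j)\otimes_K\overline{K}$ into generalized
eigenspaces $R_\lambda$ of $\xi$. The Leibniz rule and
\eqref{dilat} give
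\[
R_\lambda R_\mu\subset R_{\lambda+\mu},\qquad
\{R_\lambda,R_\mu\}\subset R_{\lambda+\mu+1}.
\]
Every eigenvalue which occurs is a sum of eigenvalues of $\xi$ on
$\m/\m^2$. Choose a $\Q$-linear map $\phi:\overline{K}\to\Q$ which
is invariant under the Galois group of $K$ and has $\phi(1)=1$. For
instance, take the average of the conjugates over $K$, and then
apply a $\Q$-linear retraction $K\to\Q$. Choose an integer $l>0$
such that $l\phi$ is integral on the finitely many eigenvalues of
$\xi$ on $\m/\m^2$.

Give $R_\lambda$ the degree $-l\phi(\lambda)$. This $\Z$-grading is
Galois invariant, so it descends to $B/\m^j$, and the gradings for
different $j$ are compatible. The product has degree $0$ and the
bracket has degree $-l$. Letting $t$ act by $t^n$ in degree $n$, we
obtain an action of $\gm$ on the formal scheme $\Y_x$ with
\[
t\cdot\{a,b\}=t^{-l}\{t\cdot a,t\cdot b\}.
\]
The symplectic form is inverse to the bracket, so
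$t\cdot\Omega_{\Y_x}=t^l\Omega_{\Y_x}$.
\end{proof}

\end{document}
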